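\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\eL}{\mathbb{L}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sz}[1]{\left\| #1\right\|_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

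\begin{document}

\title{Motivic tangent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dilations of a positive constructible motivic measure at a point converge, after normalization, to a homogeneous constructible measure carried by the tangent cone. As a consequence, the motivic local density of a positive constructible function, bounded or not, can be computed on the tangent cone whenever it is finite. For characteristic functions this lifts a theorem of Forey from the Grothendieck ring to the semiring, uniformly in the base point. For bounded functions it answers his question about multiplicities and gives a correct form of a $p$-adic statement of Cluckers, Comte and Loeser. The main tool is a representation theorem for positive additive functions on balls.
\end{abstract}

\maketitle

\section{Introduction}

The local density of a $d$-dimensional set at a point compares its volume in small balls with the volume of $d$-dimensional balls of the same radius. Lelong \cite{Le} proved that it exists for complex analytic sets. Thie \cite{Th} showed that it can be read off the tangent cone, once the components of the cone are given multiplicities. Kurdyka and Raby \cite{KR} obtained such a formula for real subanalytic sets.

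Over a $p$-adic field the normalized volumes converge only along arithmetic progressions, and there is a tangent cone $C_x^\Lambda(X)$ for each open subgroup $\Lambda$ of finite index in the multiplicative group. Cluckers, Comte and Loeser defined the density as a mean value. They stated Thie's formula for definable sets and, more generally, for locally bounded constructible functions \cite[Theorem 3.6.1]{CCL}.

The motivic theory is due to Forey. He attaches to a definable set $X$ of dimension $d$ a cone with motivic multiplicities $CM_x^\Lambda(X)$. His main theorem \cite[Theorem 3.25]{F} says that, for a suitable $\Lambda$ and every point $x$,
\begin{equation}\label{eq-forey}
\iota\big(\Theta_d(X,x)\big)=\iota\big(\Theta_d(CM_x^\Lambda(X),0)\big).
\end{equation}
Here $\iota$ is the map from the semiring of motivic volumes to the associated ring. It appears because the proof goes through two opposite inequalities, and for some fields it loses all information (Example \ref{ex-real}). Forey also found that the multiplicities used in \cite[Theorem 3.6.1]{CCL} are incorrect. He repaired the statement for sets, and left open how to attach multiplicities to a constructible function \cite[Section 6.1]{F}.

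Later work has produced a local Cauchy--Crofton formula \cite{F2}, a global one together with motivic Vitushkin invariants \cite{CH}, and Ratajczak's computation of the density of isolated singularities from a resolution \cite{R1,R2}. To our knowledge, \eqref{eq-forey} has remained the most general non-archimedean form of Thie's formula.

In this paper we deduce Thie's formula from a convergence theorem for measures. The reader may think of $K=\Cc((t))$ for now; the results hold in all the tame and mixed tame theories considered in \cite{F}. Call \emph{motivic measure} on $K^n$ a locally integrable sum $\mu=\sum_j\varphi_j\mu_j$, where $\mu_j$ is the $j$-dimensional motivic volume and $\varphi_j$ is a positive constructible function on a set of dimension at most $j$. Suppose that $\eL^{dm}\mu(B(x,m))$ is bounded as the valuative radius $m$ tends to infinity. Our main result, Theorem \ref{thm-main}, provides a motivic measure $\tau$, carried by the tangent cone, such that
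\[
\lim_{\lambda\to0,\ \lambda\in\Lambda}\eL^{d\ord\lambda}\,\mu(x+\lambda B)=\tau(B)\quad\text{for all balls }B,
\qquad
\Theta_d(\mu,x)=\Theta_d(\tau,0).
\]
This goes beyond \eqref{eq-forey} in the following ways.
\begin{itemize}
\item The equality holds in the semiring, without $\iota$, and as an equality of constructible functions of $x$.
\item If $\mu=\varphi\mu_d$ with $\varphi$ bounded near $x$, then $\tau=CM_x^\Lambda(\varphi)\mu_d$, where
\[
CM_x^\Lambda(\varphi)(u)=\lim_{r\to\infty}\ \lim_{\lambda\to0,\ \lambda\in\Lambda}\eL^{d(r+\ord\lambda)}\int_{x+\lambda B(u,r)}\varphi\,d\mu_d .
\]
This answers Forey's question, and gives back his multiplicities when $\varphi=\one_X$.
\item Boundedness of $\varphi$ is not needed. Without it, $\tau$ may have components of dimension less than $d$, and these cannot be avoided (Example \ref{ex-horn}).
\item After averaging $\tau$, the density formula holds for every $\Lambda$, including $K^\times$.
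\item If the density is zero or infinite, another normalization still gives a nonzero tangent measure (Remark \ref{rem-gauge}).
\end{itemize}

The proof uses neither regular stratifications nor curve selection. It rests on Theorem \ref{thm-riesz}: every positive constructible additive function on balls is a motivic measure. It follows that motivic measures are stable under limits in arbitrary one-parameter definable families.

Several ideas come from earlier work. Tangent measures are a notion of Preiss \cite{Pr}. Distributions were studied through their values on balls by Cluckers, Halupczok, Loeser and Raibaut, who proved generic smoothness over local fields \cite[Theorem 4.1.2]{CHLR}; see also \cite{AC}, and \cite{Ra} for the motivic setting. The top-dimensional step of Theorem \ref{thm-riesz} is in the spirit of their argument. Our limits extend those of \cite[Section 3.1]{F} and \cite[Section 4]{CH}. Lemma \ref{lem-compact} is a form of the closedness and compactness theorems of Nowak \cite{No} and Acosta L\'opez \cite{AL}, which we reprove in our setting.

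Section \ref{sec-prel} contains geometric preliminaries and a calculus of limits that avoids subtraction. In Section \ref{sec-tangent} we define motivic measures and state the main theorem. Section \ref{sec-riesz} contains the representation theorem, and Section \ref{sec-proof} the proof of the main theorem. In Section \ref{sec-padic} we treat bounded $p$-adic constructible functions of arbitrary sign.

\section{Preliminaries}\label{sec-prel}

\subsection{Tame theories and motivic integration}

We follow the conventions of \cite[Section 2]{F}. We fix a tame or mixed tame theory $\mathcal T$. In particular $\mathcal T$ is split, is finitely $b$-minimal and has the Jacobian property \cite[Definitions 3.4--3.6]{CL15}. The letter $K$ stands for a $\mathcal T$-field, with value group $\Zz$ and uniformizer $\varpi$, and $R$ for a finite product of residue rings. Definable sets are definable subassignments. Let $\Dd$ be the family of groups
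\[
\Lambda_{e,\ell}=\{\lambda\in K^\times\mid \ord\lambda\in e\Zz,\ \ac_\ell(\lambda)=1\}.
\]
In the Denef--Pas language, $\ell$ is always $1$. We write $B(u,r)$ and $S(u,r)$ for the ball and the sphere of valuative radius $r$, and $N_r(Z)=\bigcup_{u\in Z}B(u,r)$.

We work over a definable parameter set $T$, which is often omitted from the notation. For subsets of $T\times K^n$, the words closed, bounded and dimension refer to the fibers over $T$. If a first order condition holds for all large integers at each point of $T$, its least nonnegative threshold is a definable function on $T$. We use this without comment.

We invert the positive integers in $\Pp_+$ and in $\Cm_+=\Qm_+\otimes_{\Pp_+^0}\Pp_+$, and keep the same notation. Thus our $\Cm_+$ is the semiring written $\widetilde{\Cm_+}$ in \cite{F}. The relation $\varphi\le\psi$ means that $\psi=\varphi+\varphi'$ for some $\varphi'\in\Cm_+$; we never use it as an antisymmetric relation. For real $q>1$, $\theta_q$ denotes evaluation at $\eL=q$. We use the following known facts.

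\begin{enumerate}
\item[(F1)] The dimension theory of \cite{CLb} applies. In particular, a definable union of sets of dimension $<j$, indexed by auxiliary sorts, has dimension $<j$. A definable map from auxiliary sorts to $K$ has finite image \cite[Lemma 3.7]{CL15}. Finite definable sets inject definably into some $R$ \cite[Lemma 2.13]{F}, and by compactness this holds in families.
\item[(F2)] By splitting, a definable map $R\to\Zz$ has finite image, and the closure of a definable union indexed by $R$ is the union of the closures \cite[Lemma 2.23]{F}.
\item[(F3)] Up to a subset of dimension $<j$, a definable set $Z\subseteq K^n$ of dimension $\le j$ is the disjoint union of a definable family $(Z_\xi)_{\xi\in R}$, where each $Z_\xi$ is, after a permutation of coordinates, the graph of a locally $1$-Lipschitz map on an open subset of $K^j$ \cite[Proposition 2.14]{F}. The volume $\mu_j$ is computed by projecting such graphs to $K^j$ and integrating over $\xi$.
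\item[(F4)] Integration of positive functions is additive and satisfies the projection formula, the Fubini--Tonelli theorem and the change of variables formula \cite{CL08,CL15}. It commutes with pull-back in the parameters, since the cell decompositions that compute it pull back (see \cite{CR} for details in residue characteristic zero). One has $\Cm_+(T\times\Zz^N)=\Qm_+(T)\otimes\Pp_+(T\times\Zz^N)$. Summation over $\Zz^N$ acts on the second factor, where each $\theta_q$ turns it into summation of real series.
\end{enumerate}
By (F3), for each definable $Z$ of dimension $\le j$ there is an integer $N$ such that
\begin{equation}\label{eq-vol}
\mu_j(Z\cap B(u,r))\le\eL^{N-jr}\quad\text{for all }u,r.
\end{equation}

\subsection{Geometry of definable sets}

Let $A$ be a product of auxiliary sorts. Finitely many definable subsets of $T\times K^n\times A$ can be coded by one, after enlarging $A$.

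\begin{lemma}\label{lem-prep}
Let $Y\subseteq T\times K^n\times A$ be definable, and let finitely many definable functions $h:T\times K^n\times A\to K$ be given. There are an integer $\ell$ and a definable $W\subseteq T\times K^n$ of dimension $<n$ such that, whenever $B(u,r-\ell)\cap W=\emptyset$:
\begin{enumerate}
\item the fiber $Y_v\subseteq A$ is the same for all $v\in B(u,r)$;
\item for each $h$, each $a\in A$ and each $i$, there is $c\in|K|$ such that
\[
|h(v,a)-h(v',a)|=c\,|v-v'|
\]
for all $v,v'\in B(u,r)$ that differ only in the $i$-th coordinate.
\end{enumerate}
If $n=1$, then $W$ is finite, we may take $0\in W$, and $Y_v$ depends only on the family $(\ord(v-w),\ac_\ell(v-w))_{w\in W}$.
\end{lemma}

\begin{proof}
Suppose first that $n=1$ and that there are no functions. Apply finite $b$-minimality to $\{v\mid a\in Y_v\}$, with $t$ and $a$ as parameters. By compactness, the depth $\ell$ and the formulas defining the centers can be chosen uniformly. For fixed $t$, the centers obtained for all $a$ form a finite set by (F1). Together with $0$, they give $W$.

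In general, apply the Jacobian property to $h$ as a function of the $i$-th coordinate, the other variables being parameters. This gives a definable map to auxiliary sorts, on each infinite fiber of which $h$ is constant or has the Jacobian property. Add to $Y$ the graphs of these maps and of the functions $\ord\partial_ih$. Apply the first case in each coordinate direction, and let $W$ be the union of the resulting $n$ sets. Two points of a ball are joined inside the ball by $n$ moves parallel to the axes. This proves (1), and (2) follows with $c=|\partial_ih|$.
\end{proof}

In the situation of (2), the ultrametric inequality shows that $h(\cdot,a)$ is Lipschitz on $B(u,r)$, with the largest of the constants $c$ as Lipschitz constant. We apply the lemma to partial maps by extending them by zero and adding their domains to $Y$.

\begin{lemma}\label{lem-frontier}
For nonempty definable $Z\subseteq K^n$, one has $\dim(\overline Z\setminus Z)<\dim Z$.
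\end{lemma}

\begin{proof}
We use induction on $j=\dim Z$, the case $j=0$ being clear. Let $p:K^n\to K^j$ be a coordinate projection. Outside a subset of $K^j$ of dimension $<j$, the fibers of $p_{|Z}$ are finite. There $Z$ is, by (F1), the union of the graphs of a definable family $(f_\eta)_{\eta\in R}$ of partial maps. Let $W$ contain the exceptional set and satisfy Lemma \ref{lem-prep} for this family. By induction, $\dim\overline W<j$.

On a small ball around a point outside $\overline W$, each $f_\eta$ is either nowhere defined, or everywhere defined and continuous. By (F2), $Z$ is closed above this ball. Thus $p(\overline Z\setminus Z)\subseteq\overline W$. Since $p$ is arbitrary, the lemma follows.
\end{proof}

Let $Z\subseteq T\times K^n$ be closed and definable, of dimension $\le j$, and let $Y$ be as in Lemma \ref{lem-prep}. A ball $B=B(u,r)$ with $u\in Z$ is \emph{flat} if $Y_v$ is the same for all $v\in Z\cap B$, and if $Z\cap B$ is the graph of a $1$-Lipschitz map defined on $p(B)$ for some coordinate projection $p:K^n\to K^j$. In that case $\mu_j(Z\cap B)=\eL^{-jr}$, and all smaller balls centered on $Z\cap B$ are flat.

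\begin{lemma}\label{lem-flat}
There is a closed definable $Z'\subseteq Z$ of dimension $<j$ such that every point of $Z\setminus Z'$ is the center of a flat ball.
\end{lemma}

\begin{proof}
Decompose $Z$ as in (F3). Let $W_\xi\subseteq K^j$ be given by Lemma \ref{lem-prep} for the pull-back of $Y$ to the base of the graph $Z_\xi$. Consider the union of the exceptional set of (F3), of the sets $\overline{Z_\xi}\setminus Z_\xi$, and of the parts of the $Z_\xi$ above $\overline{W_\xi}$. Its closure $Z'$ has dimension $<j$ by (F1) and Lemma \ref{lem-frontier}. A point $u\in Z_\xi\setminus Z'$ lies in the closure of no other piece. By (F2), $Z$ coincides with $Z_\xi$ near $u$, so small balls around $u$ are flat.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $(E_m)_{m\in\Nn}$ be a decreasing family of nonempty closed bounded subsets of $K^n$, definable with parameters in $K$. Then $\bigcap_mE_m\neq\emptyset$.
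\end{lemma}

\begin{proof}
Let $n=1$, and let $W$ be given by Lemma \ref{lem-prep}, with $m$ as auxiliary variable. If every $E_m$ meets the finite set $W$, we are done. Otherwise, the functions $\ord(v-w)$, for $w\in W$, take finitely many values on some $E_{m_0}$. Each $E_m$ is the preimage of its image under $v\mapsto(\ord(v-w),\ac_\ell(v-w))_w$. By splitting, only finitely many different images occur for $m\ge m_0$. Hence the family is eventually constant.

Let $n>1$ and let $p$ forget the last coordinate. If $E$ is definable, closed and bounded, then $p(E)$ is closed. Indeed, for $y\in\overline{p(E)}$, the closures of the sets
\[
\{z\in K\mid (y',z)\in E\text{ for some }y'\in B(y,m)\}
\]
have a common point $z$ by the first case, and then $(y,z)\in E$. By induction the sets $p(E_m)$ have a common point. Apply the first case to the fibers above it.
\end{proof}

\subsection{The size of a constructible function}

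A \emph{presentation} of $\varphi\in\Cm_+(Z)$ is an expression $\varphi=\sum_i[Y_i]\otimes P_i$, with $Y_i\subseteq Z\times R$ definable and $P_i\in\Pp_+(Z)$. We always arrange that $P_i$ vanishes where the fiber of $Y_i$ is empty. The \emph{data} of the presentation are the sets $Y_i$ and the graphs of the definable integer-valued functions from which the $P_i$ are built. For $q>1$ define the \emph{size}
\[
\sz\varphi=\sum_i\theta_q(P_i),
\]
a nonnegative real function on the points of $Z$.

Two presentations are joined by a finite chain of the relations that define the tensor product. These are additivity in each factor, deletion of zero terms, and $c[Y]\otimes P=[Y]\otimes cP$ for $c\in\Pp_+^0(Z)$. The set above which $Y$ has nonempty fibers depends only on $[Y]$. Moreover $c$ takes finitely many values, all in $\Nn[\eL-1]$. So each relation changes the size by a bounded factor. Hence the size is well defined up to $\asymp$. Here and below, the constants in $\ll$ and $\asymp$ may depend on $q$ and on the presentations, but not on the point.

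Up to $\asymp$, the size is additive, multiplicative and compatible with pull-back. In particular $\varphi\le\psi$ implies $\sz\varphi\ll\sz\psi$. A function is zero if and only if all its sizes vanish. By (F4), a function $c\in\Cm_+(T\times\Zz^N)$ is summable if and only if $\sum_\gamma\sz{c(t,\gamma)}$ is finite for all $t$ and $q$. In that case $\sz{\sum_\gamma c}\asymp\sum_\gamma\sz c$.

Let $E\subseteq T\times K^n$ be bounded and definable, of dimension $\le j$, and let $\varphi=\sum_i[Y_i]\otimes P_i\in\Cm_+(E)$. Let $\alpha:E\to\Zz^N$ list the integer-valued data, so that $P_i=\beta_i\circ\alpha$. Each $[Y_i]$ is at most a power of $\eL$, hence is integrable on $E$. By (F4) we can write
\[
\int_{\alpha=\gamma}[Y_i]\,d\mu_j=\sum_l[V_{il}]\otimes w_{il}(\gamma),\qquad \sum_\gamma\theta_q(w_{il}(\gamma))\ll\sz{\mu_j(E)},
\]
with $V_{il}\subseteq T\times R$. By Fubini--Tonelli,
\begin{equation}\label{eq-push}
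\int_E\varphi\,d\mu_j=\sum_{i,l}[V_{il}]\otimes\sum_\gamma w_{il}(\gamma)\beta_i(\gamma)
\end{equation}
as soon as the series converge. Thus a function whose sizes are bounded on each fiber of $E$ is integrable, and
\begin{equation}\label{eq-sup}
\sz{\int_E\varphi\,d\mu_j}\ll\sz{\mu_j(E)}\ \sup_E\sz\varphi .
\end{equation}

\subsection{Limits}

Throughout, $m$ stands for $\ord\lambda$.

\begin{lemma}\label{lem-asym}
Let $Y\subseteq T\times K^\times\times R$ be definable and let $P\in\Pp_+(T\times K^\times)$. There are $\Lambda\in\Dd$, a definable $\rho:T\to\Nn$ and a definable $Y^\infty\subseteq T\times R$ such that, for $\lambda\in\Lambda$ with $m\ge\rho(t)$,
\[
Y_{t,\lambda}=Y^\infty_t,\qquad P(t,\lambda)=\sum_kh_k(t)\,m^{a_k}\eL^{-b_km}.
\]
The sum is finite, the pairs $(a_k,b_k)\in\Nn\times\Qq$ are distinct, $b_k\ord\Lambda\subseteq\Zz$, and $h_k\in\Pp(T)\otimes\Qq$.
\end{lemma}

\begin{proof}
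Apply Lemma \ref{lem-prep}, in the variable $\lambda$, to $Y$ and to the data of $P$. For small $\lambda$ with $\ac_\ell(\lambda)=1$, their fibers depend only on $t$ and $m$. By splitting and Presburger quantifier elimination, a definable family of subsets of $R$ indexed by $m$ is eventually periodic. Likewise, a definable integer-valued function of $m$ is eventually affine on the classes modulo some $e$. By compactness, $e$ and a finite set of possible slopes can be chosen independently of $t$. Restrict to $m\in e\Zz$, partition $T$ according to the slopes, and expand.
\end{proof}

We say that $\Lambda$ is \emph{adapted} to $f\in\Cm_+(T\times K^\times)$ if the lemma holds with this $\Lambda$ for all the terms of some presentation $f=\sum_i[Y_i]\otimes P_i$. Smaller groups in $\Dd$ are then adapted too, with the same sets $Y_i^\infty$ and the same expansions.

A \emph{gauge} is a function $g(\lambda)=m^a\eL^{-bm}$, with $a\in\Nn$ and $b\in\Qq$. We consider it only on groups with $b\ord\Lambda\subseteq\Zz$. We write $f=O(g)$ if, for all $t$ and $q$, the ratio $\sz f/\theta_q(g)$ stays bounded as $\lambda\to0$ in an adapted group. Taking $q$ transcendental, one sees that this holds exactly when no $P_i$ has a nonzero term that dominates $g$. In that case let $P_i^\infty$ be the coefficient of $g$ in $P_i$. Then $\theta_q(P_i^\infty)=\lim\theta_q(P_i)/\theta_q(g)\ge0$, so we may define
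\[
\lim_\lambda\frac fg=\sum_i[Y_i^\infty]\otimes P_i^\infty\in\Cm_+(T).
\]

\begin{lemma}\label{lem-lim}
The limit does not depend on the presentation. It is additive, and it commutes with pull-back in $T$ and with multiplication by $\Cm_+(T)$. Moreover $\sz{\lim f/g}\asymp\lim\sz f/\theta_q(g)$. If $\Lambda$ is adapted to $f$, then on $T\times\Lambda$ one has
\[
\lim_\lambda\frac{f(\kappa\lambda)}{g(\lambda)}=\eL^{-b\ord\kappa}\lim_\lambda\frac{f(\lambda)}{g(\lambda)} .
\]
\end{lemma}

\begin{proof}
The operation $Y\mapsto Y^\infty$ commutes with Boolean operations, with fiber products, and with images and preimages under maps between residue rings. Applied to graphs, it sends bijections to bijections. So it induces a morphism $\Qm_+(T\times K^\times)\to\Qm_+(T)$, which preserves $\Pp_+^0$.

Join two presentations by a chain of elementary relations, and take $\Lambda$ adapted to the whole chain. All presentations in the chain have comparable sizes, so all their terms are $O(g)$. Therefore $\sum_i[Y_i^\infty]\otimes P_i^\infty$ is defined at each step, and each relation for $f$ gives the same relation for this sum. This proves independence. The other assertions are read off the expansions.
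\end{proof}

For a function of an integer $r$, we write $\lim_r$ for the limit with $r=\ord\lambda$ and $g=1$. It is a limit along the multiples of a sufficiently divisible integer.

By (F4), a series in $\Cm_+$ whose partial sums are $O(1)$ is summable. Its partial sums tend to its sum, and its tails tend to $0$. Together with Fubini--Tonelli, this gives \emph{monotone convergence}: if $\delta:E\to\Nn$ is definable, and the integrals $\int_{\delta\le s}\varphi\,d\mu_j$ exist and are $O(1)$, then $\varphi$ is integrable and
\[
\lim_s\int_{\delta\le s}\varphi\,d\mu_j=\int_E\varphi\,d\mu_j,\qquad\lim_s\int_{\delta>s}\varphi\,d\mu_j=0 .
\]

\begin{proposition}[Bounded convergence]\label{prop-bct}
Let $E\subseteq T\times K^n$ be bounded and definable, of dimension $\le j$. Let $f\in\Cm_+(E\times K^\times)$ satisfy $f\le M$, where $M\in\Cm_+(T\times K^\times)$ is $O(g)$. Then
\[
\lim_\lambda\frac1g\int_Ef\,d\mu_j=\int_E\lim_\lambda\frac fg\ d\mu_j .
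\]
\end{proposition}

\begin{proof}
Take $\Lambda$ adapted to $f$ and $M$, and let $\rho:E\to\Nn$ be the threshold of Lemma \ref{lem-asym} for $f$. The integral of $f$ over $\{\rho>m\}$ is at most $M\,\mu_j(\{\rho>m\})$. By monotone convergence, it contributes $0$ to the limit.

On $\{\rho\le m\}$ we have $f=\sum_i[Y_i^\infty]\otimes P_i$. Let $\alpha:E\to\Zz^N$ list $\rho$ and the data of the coefficients $h_k$ of all the $P_i$. Then $\one_{\rho\le m}P_i=\beta_i(\alpha,m)$ and $P_i^\infty=\beta_i^\infty(\alpha)$. As in \eqref{eq-push},
\[
\int_{\rho\le m}f\,d\mu_j=\sum_{i,l}[V_{il}]\otimes\sum_\gamma w_{il}(\gamma)\beta_i(\gamma,m),
\]
where $V_{il}$ and the summable weights $w_{il}$ do not depend on $m$.

Fix $t$ and $q$. Since $\sz f\ll\sz M$, the numbers $\theta_q(\beta_i(\gamma,m))/\theta_q(g)$ are bounded for large $m$, uniformly in $\gamma$. For each $\gamma$ they tend to $\theta_q(\beta_i^\infty(\gamma))$. Dominated convergence for real series shows that the coefficient of $g$ in the inner sum is $\sum_\gamma w_{il}(\gamma)\beta_i^\infty(\gamma)$. Now apply \eqref{eq-push} to $\lim f/g$.
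\end{proof}

\section{Tangent measures}\label{sec-tangent}

\subsection{Motivic measures and their density}

\begin{definition}
A \emph{motivic measure} on $K^n$ over $T$ is a formal sum $\nu=\sum_{j=0}^n\nu_j\mu_j$. Here $\nu_j\in\Cm_+(T\times K^n)$ vanishes outside a definable set of dimension $\le j$, is given up to modification on a definable set of dimension $<j$, and is $\mu_j$-integrable on the family of all balls. For bounded definable $E$, put $\nu(E)=\sum_j\int_E\nu_j\,d\mu_j$. We say that $\nu$ is \emph{carried} by $X$ if the $\nu_j$ can be chosen to vanish outside $X$.
\end{definition}

These are the locally integrable positive Functions of Cluckers and Loeser. A \emph{block} is a definable family of bounded subsets of $K^n$, each of which is a union of balls of one valuative radius $r$. The radius may depend on the parameters. Balls and spheres are blocks.

Let $x:T\to K^n$ be definable and let $d\ge1$ be an integer. Suppose that $\nu(B(x,m))=O(\eL^{-dm})$. Following \cite[Section 3.1]{F}, the \emph{local density} is
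\begin{equation}\label{eq-density}
\Theta_d(\nu,x)=\frac1e\sum_{i=0}^{e-1}\lim_m\frac{\nu(S(x,m+i))}{(1-\eL^{-d})\eL^{-d(m+i)}}\in\Cm_+(T),
\end{equation}
where $e$ is sufficiently divisible. We write $\Theta_d(\varphi,x)$ when $\nu=\varphi\mu_d$.

\subsection{Tangent cone}

For $\Lambda\in\Dd\cup\{K^\times\}$, the tangent cone $C_x^\Lambda(X)$ is the set of $u\in K^n$ such that, for every $r$, the ball $x+\lambda B(u,r)$ meets $X$ for arbitrarily small $\lambda\in\Lambda$. This is equivalent to \cite[Definition 3.15]{F}. The cone is closed and stable under $\Lambda$. It lies in the frontier of $\{(v,\lambda)\in K^n\times\Lambda\mid x+\lambda v\in X\}$, so its dimension is at most $\dim X$ by Lemma \ref{lem-frontier}.

Apply Lemma \ref{lem-asym} to the condition $(x+\lambda B(u,r))\cap X\ne\emptyset$. It shows that, for $\Lambda\in\Dd$ small enough,
\begin{equation}\label{eq-stable}
u\in C_x^\Lambda(X)\ \Longrightarrow\ (x+\lambda B(u,r))\cap X\neq\emptyset\ \text{ for all small enough }\lambda\in\Lambda .
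\end{equation}
This also reproves the stabilization of tangent cones \cite[Theorem 5.12]{F}.

If $X$ has dimension $d$ and $(X_\xi)$ is a decomposition as in (F3), Forey's cone with multiplicities \cite[Definition 3.23]{F} is the function
\[
CM_x^\Lambda(X)(u)=[\{\xi\mid u\in C_x^\Lambda(X_\xi)\}],
\]
taken up to a set of dimension $<d$.

\subsection{The main theorem}

We say that $\varphi$ is \emph{bounded near $x$} if, at each point of $T$, there is a ball around $x$ on which every $\sz\varphi$ is bounded. Functions that are locally bounded in the sense of \cite{F} have this property.

\begin{theorem}\label{thm-main}
Let $\mu$ be a motivic measure on $K^n$ over $T$, carried by a definable set $X$, and let $x:T\to K^n$ be definable.
\begin{enumerate}
\item Let $g=m^a\eL^{-bm}$ be a gauge such that $\mu(B(x,m))=O(g)$. There is a unique motivic measure $\tau$ such that, for every block $E$,
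\[
\lim_\lambda\frac{\mu(x+\lambda E)}{g(\lambda)}=\tau(E).
\]
For $\Lambda\in\Dd$ small enough, $\tau$ is carried by $C_x^\Lambda(X)$, and $\tau(\kappa E)=\eL^{-b\ord\kappa}\tau(E)$ for $\kappa\in\Lambda$.
\item Suppose that (1) applies with $g=\eL^{-dm}$, where $d\ge1$ is an integer, and let $\Lambda\in\Dd\cup\{K^\times\}$ be arbitrary. The mean $\tau^\Lambda(E)$ of $\eL^{d\ord\kappa}\tau(\kappa E)$ over $\kappa\in\Lambda$, defined in Section \ref{sec-mean}, is a motivic measure. It is carried by $C_x^\Lambda(X)$, is homogeneous under $\Lambda$, and equals $\tau$ if $\Lambda$ is small enough. In the semiring $\Cm_+(T)$,
\[
\Theta_d(\mu,x)=\Theta_d(\tau,0)=\Theta_d(\tau^\Lambda,0).
\]
\item Suppose that $\dim X\le d$ and $\mu=\varphi\mu_d$, with $\varphi$ bounded near $x$. Then (2) applies, and $\tau^\Lambda=CM_x^\Lambda(\varphi)\,\mu_d$ for a constructible function $CM_x^\Lambda(\varphi)$ on $C_x^\Lambda(X)$ whose sizes are bounded on each fiber. Hence
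\[
\Theta_d(\varphi,x)=\Theta_d(CM_x^\Lambda(\varphi),0).
\]
\item If $\dim X=d$, then $CM_x^\Lambda(\one_X)=CM_x^\Lambda(X)$ for $\Lambda\in\Dd$ small enough.
\end{enumerate}
\end{theorem}

We call $\tau$ the \emph{tangent measure} of $\mu$ at $x$. Taking $T=K^n$ and $x$ the identity, (3) and (4) give
\[
\Theta_d(X,x)=\Theta_d(CM_x^\Lambda(X),0)\quad\text{in }\Cm_+(K^n).
\]
Evaluating at a point and applying $\iota$ gives \eqref{eq-forey}. The theorem is local, so a function that is only integrable near $x$ may first be cut off outside a ball.

\begin{remark}\label{rem-gauge}
The hypothesis of (1) is necessary, as one sees by taking $E=B(0,0)$. It can always be met. Name a point of $T$ by constants, and suppose that $\mu(B(x,m))\ne0$ for all $m$. By Lemma \ref{lem-asym}, there is exactly one gauge for which $\tau$ exists and is nonzero, namely the dominant term of $\mu(B(x,m))$.
\end{remark}

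\begin{example}\label{ex-horn}
Let $X=\{y\in K^2\mid y_1\ne0,\ \ord y_2\ge2\ord y_1\}$. Its tangent cone at $0$ is the line $y_2=0$. Let $\varphi=\eL^{\ord y_1}\one_X$. Integrating in $y_2$ shows that the tangent measure of $\varphi\mu_2$, for the gauge $\eL^{-2m}$, is $\eL^{-\ord y_1}\mu_1$ on this line. One finds $\Theta_2(\varphi,0)=1/(1+\eL^{-1})\neq0$. No function on the tangent cone has this density with respect to $\mu_2$. So the conclusion of (3) fails for unbounded functions, and lower-dimensional components are needed.

For the set $X$ itself, \eqref{eq-forey} reads $0=0$. The gauge $\eL^{-3m}$ gives the nonzero tangent measure $\eL^{-2\ord y_1}\mu_1$.
\end{example}

\begin{example}\label{ex-real}
Let $\mathcal T$ be the theory of $\Rr((t))$ in the Denef--Pas language. The map $z\mapsto z-1/z$ is a bijection from $\Rr_{>0}$ to $\Rr$, so $\eL=2\eL+1$. In the ring this gives $\eL=-1$, and the unit $1-\eL^{-2}$ vanishes. Thus the ring is zero and \eqref{eq-forey} says nothing. The semiring is not trivial: $[Y]\otimes P\mapsto\dim Y+\deg_\eL P$ maps it onto $(\Zz\cup\{-\infty\},\max,+)$.
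\end{example}

\begin{example}
For unbounded functions, positivity matters. Over $\Qq_p$ with $p$ odd, let $\chi(z)$ be the Legendre symbol of $\ac(z)$. Let $\varphi(y)=\chi(y_2)/|y_2|$ where $0<|y_1|^2\le|y_2|\le|y_1|$, and $\varphi=0$ elsewhere. This function is integrable. For each ball $B$, the quantity $|\lambda|^{-1}\int_{\lambda B}\varphi$ is eventually constant as $\lambda\to0$ in $\Lambda_{1,1}$; it vanishes if $B$ meets the axis $y_2=0$. Away from this axis, the limit has density $\chi(y_2)/|y_2|$ on $|y_2|\le|y_1|$. It has infinite variation near $(1,0)$, so it is not a measure.
\end{example}

\section{Additive functions on balls}\label{sec-riesz}

\begin{definition}
A function $F\in\Cm_+(T\times K^n\times\Zz)$ is \emph{additive} if
\[
F(u,r)=\eL^{nr'}\int_{B(u,r)}F(v,r')\,dv
\]
on the set of $(t,u,r,r')$ with $r\le r'$. Here $dv$ stands for $d\mu_n$, and integrability is part of the condition.
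\end{definition}

Taking $r'=r$ shows that $F(u,r)=F(u',r)$ for $u'\in B(u,r)$. If the block $E$ is a union of balls of radius $r$, put
\begin{equation}\label{eq-block}
F(E)=\eL^{nr}\int_EF(v,r)\,dv .
\end{equation}
By additivity and Fubini, this does not change when $r$ is increased. So $F(E)$ is well defined. It is additive in $E$, hence increasing for $\le$, and $F(B(u,r))=F(u,r)$.

If $\nu$ is a motivic measure and $F(u,r)=\nu(B(u,r))$, Fubini's theorem shows that the right side of \eqref{eq-block} is $\nu(E)$. In particular $F$ is additive.

\begin{theorem}\label{thm-riesz}
Every additive function is of the form $F(u,r)=\nu(B(u,r))$ for a unique motivic measure $\nu$. If $Z$ is a definable set of dimension $\le j$, then
\begin{equation}\label{eq-derivative}
\nu_j(u)=\lim_r\eL^{jr}F(u,r)
\end{equation}
on $Z$, outside a definable set of dimension $<j$.
\end{theorem}

We first prove two lemmas. Fix an additive $F$ and a closed definable $Z$ of dimension $\le j$. Flatness refers to $Z$ and to the data of a presentation of $F$, with $r$ as an auxiliary variable. Let $Z'$ be given by Lemma \ref{lem-flat}.

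\begin{lemma}[Tube formula]\label{lem-tube}
Let $H\subseteq Z$ be bounded and definable, and let $\sigma:T\to\Zz$ be definable. Suppose that $H=Z\cap N_\sigma(H)$ and that $B(u,\sigma)$ is flat for all $u\in H$. Then for $r\ge\sigma$,
\[
F(N_r(H))=\eL^{jr}\int_HF(u,r)\,d\mu_j(u).
\]
\end{lemma}

\begin{proof}
Integrate $F(u,r)$ over the set of $(u,v)$ with $u\in H$ and $v\in B(u,r)$. Integrating first in $v$ gives $\eL^{-nr}\int_HF(u,r)\,d\mu_j$. On this set $F(u,r)=F(v,r)$, and by flatness $\mu_j(H\cap B(v,r))=\eL^{-jr}$ for $v\in N_r(H)$. So integrating first in $u$ gives $\eL^{-jr}\eL^{-nr}F(N_r(H))$.
\end{proof}

If $B(u,\sigma)$ is flat, take $H=Z\cap B(u,\sigma)$. The data of $F$ are constant on $H$, so for $r\ge\sigma$ we get
\begin{equation}\label{eq-local}
\eL^{j(r-\sigma)}F(u,r)=F\big(N_r(Z)\cap B(u,\sigma)\big)\le F(u,\sigma).
\end{equation}
Hence $\nu_Z(u)=\lim_r\eL^{jr}F(u,r)$ is defined, as an element of $\Cm_+(Z\setminus Z')$.

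Let $B=B(u_0,r_0)$, where $(u_0,r_0)$ is added to the parameters. Put
\[
F_Z(B)=\lim_rF(B\cap N_r(Z)).
\]
The limit exists because the terms are at most $F(B)$.

\begin{lemma}\label{lem-step}
The function $\nu_Z$ is $\mu_j$-integrable on $B\cap(Z\setminus Z')$, and
\[
F_Z(B)=F_{Z'}(B)+\int_{B\cap(Z\setminus Z')}\nu_Z\,d\mu_j .
\]
\end{lemma}

\begin{proof}
For $s\ge r_0$, let $H_s=(Z\cap B)\setminus N_s(Z')$. This set is closed and bounded. The sets $\{u\in H_s\mid B(u,\sigma)\text{ is not flat}\}$ are closed, decrease with $\sigma$, and have empty intersection. By Lemma \ref{lem-compact}, one of them is empty. So there is a definable $\sigma=\sigma(s)\ge s$ such that Lemma \ref{lem-tube} applies to $H_s$.

For $r\ge\sigma$ we have a partition into blocks
\[
B\cap N_r(Z)=\big(B\cap N_r(Z')\big)\sqcup N_r(H_s)\sqcup E_{r,s},
\qquad E_{r,s}\subseteq \big(B\cap N_s(Z')\big)\setminus N_r(Z').
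\]
Apply $F$ and take the limit in $r$, with $s$ as a parameter. By \eqref{eq-local}, $\eL^{jr}F(u,r)\le\eL^{j\sigma}F(B)$ on $H_s$. Lemma \ref{lem-tube} and Proposition \ref{prop-bct} therefore give
\begin{equation}\label{eq-split}
F_Z(B)=F_{Z'}(B)+\int_{H_s}\nu_Z\,d\mu_j+\varepsilon(s),\qquad\varepsilon(s)=\lim_rF(E_{r,s}).
\end{equation}

For $i\ge r_0$, let $c_i=F\big((B\cap N_i(Z'))\setminus N_{i+1}(Z')\big)$. By \eqref{eq-block} and Fubini,
\[
\sum_{s\le i<r}c_i=F\big((B\cap N_s(Z'))\setminus N_r(Z')\big)\le F(B).
\]
So the series $\sum c_i$ is summable, and $\varepsilon(s)\le\sum_{i\ge s}c_i$. Comparing sizes, $\lim_s\varepsilon(s)=0$.

Since $Z'$ is closed, the $H_s$ increase to $B\cap(Z\setminus Z')$. The integrals in \eqref{eq-split} are at most $F_Z(B)$. Take the limit in $s$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-riesz}]
Put $Z_n=K^n$. Given a closed $Z_j$ of dimension $\le j$, let $Z_{j-1}=Z_j'$ be given by Lemma \ref{lem-flat}. Let $\nu_j$ be $\nu_{Z_j}$ on $Z_j\setminus Z_{j-1}$ and zero elsewhere. We have $F_{Z_n}(B)=F(B)$ and $Z_{-1}=\emptyset$. Applying Lemma \ref{lem-step} for $j=n,\dots,0$ gives $F(B)=\sum_j\int_B\nu_j\,d\mu_j$. This proves existence.

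Now let $\nu$ be any motivic measure that represents $F$. We prove \eqref{eq-derivative}, which implies uniqueness. Write $F=\sum_iF_i$, where $F_i$ is the additive function of $\nu_i\mu_i$. Enlarging $Z$, we may assume that it is closed and carries the $\nu_i$ for $i\le j$. Apply Lemma \ref{lem-flat} to $Z$ and to the data of $\nu_j$ and of all the $F_i$. Enlarge $Z'$ so that it carries the $\nu_i$ for $i<j$, keeping it closed and of dimension $<j$.

Let $u\in Z\setminus Z'$, and let $B(u,\sigma)$ be a flat ball disjoint from $Z'$. For $r\ge\sigma$, we have $F_i(u,r)=0$ if $i<j$, and $\eL^{jr}F_j(u,r)=\nu_j(u)$. If $i>j$, then \eqref{eq-local} gives
\[
\eL^{j(r-\sigma)}F_i(u,r)=\int_{N_r(Z)\cap B(u,\sigma)}\nu_i\,d\mu_i .
\]
Since $Z$ is closed and $\mu_i$-null, this tends to $0$ by monotone convergence.
\end{proof}

Formula \eqref{eq-derivative} has the following consequence. If $C$ is closed and definable, and $\nu(B)=0$ for all balls $B$ disjoint from $C$, then $\nu$ is carried by $C$.

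\begin{corollary}[Limits of measures]\label{cor-limit}
Let $(\nu^\lambda)$ be a motivic measure over $T\times K^\times$ such that $\nu^\lambda(B(0,r))=O(g)$ for every $r$. There is a unique motivic measure $\tau$ over $T$ such that $\lim_\lambda\nu^\lambda(E)/g=\tau(E)$ for every block $E$.
\end{corollary}

\begin{proof}
Every block lies in some $B(0,r_0)$, so the limits exist. Put $F(u,r)=\lim_\lambda\nu^\lambda(B(u,r))/g$. If $E\subseteq B(0,r_0)$ is a union of balls of radius $r$, then
\[
\nu^\lambda(E)=\eL^{nr}\int_E\nu^\lambda(B(v,r))\,dv,
\]
and the integrand is at most $\nu^\lambda(B(0,r_0))$. By Proposition \ref{prop-bct},
\[
\lim_\lambda\nu^\lambda(E)/g=\eL^{nr}\int_EF(v,r)\,dv .
\]
Taking for $E$ a ball shows that $F$ is additive. We conclude by Theorem \ref{thm-riesz}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

After a translation, we may assume that $x=0$.

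\subsection{Convergence of the dilations}

By change of variables, the function $(u,r)\mapsto\mu(\lambda B(u,r))$ is additive. So it defines a motivic measure $\nu^\lambda$ over $T\times K^\times$, with $\nu^\lambda(E)=\mu(\lambda E)$ for all blocks $E$.

Let $\Lambda_{e,\ell}$ be adapted to $\mu(B(0,m))$. Given $r$, choose $r_0\le r$ divisible by $e$. Then $\nu^\lambda(B(0,r))\le\mu(B(0,m+r_0))=O(g)$. Corollary \ref{cor-limit} now gives the existence and uniqueness of $\tau$.

Let $\Lambda$ be adapted to $\mu(\lambda B(u,r))$. The last formula of Lemma \ref{lem-lim} gives $\tau(\kappa E)=\eL^{-b\ord\kappa}\tau(E)$ for $\kappa\in\Lambda$ and for balls $E$. By \eqref{eq-block}, it holds for all blocks.

If $u\notin C_0^\Lambda(X)$, there is an $r$ such that $\lambda B(u,r)$ misses $X$ for all small $\lambda\in\Lambda$. Then $\tau(B(u,r'))=0$ for all $r'\ge r$. By \eqref{eq-derivative}, $\tau$ is carried by $C_0^\Lambda(X)$. This proves (1).

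\subsection{The density formula}\label{sec-mean}

Let $g=\eL^{-dm}$. Applying (1) to spheres gives
\[
\lim_m\eL^{d(m+i)}\mu(S(0,m+i))=\eL^{di}\tau(S(0,i)).
\]
By homogeneity, $\tau$ satisfies the same formula in place of $\mu$. Thus for sufficiently divisible $e_0$,
\begin{equation}\label{eq-mean}
\Theta_d(\mu,0)=\frac1{e_0}\sum_{i=0}^{e_0-1}\frac{\eL^{di}\tau(S(0,i))}{1-\eL^{-d}}=\Theta_d(\tau,0).
\end{equation}

Now let $\Lambda\in\Dd\cup\{K^\times\}$, with $\ord\Lambda=e\Zz$. Choose $\Lambda_0=\Lambda_{e_0,\ell_0}\subseteq\Lambda$ small enough for (1). For $k\in e\Zz$, the shell $\{\kappa\in\Lambda\mid\ord\kappa=k\}$ has invertible volume. This volume is $\eL^{-k-\ell}$ if $\Lambda=\Lambda_{e,\ell}$, and $(1-\eL^{-1})\eL^{-k}$ if $\Lambda=K^\times$. Let $I_E(k)$ be the integral of $\eL^{d\ord\kappa}\tau(\kappa E)$ over the shell, divided by this volume.

The integrand is invariant under $\Lambda_0$. Substitute $\kappa_0\kappa$ for $\kappa$ and average over $\kappa_0$ in a shell of $\Lambda_0$. This gives $I_E(k+k')=I_E(k)$ for $k'\in e_0\Zz$. Define
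\[
\tau^\Lambda(E)=\frac e{e_0}\sum_{0\le k<e_0,\ e\mid k}I_E(k).
\]
By periodicity this does not depend on $\Lambda_0$. It equals $\tau(E)$ if one can take $\Lambda_0=\Lambda$.

By Fubini, $\tau^\Lambda$ is an additive function on balls, and its values on blocks are given by \eqref{eq-block}. By Theorem \ref{thm-riesz} it is a motivic measure. For $\kappa\in\Lambda$ we have $\eL^{d\ord\kappa}I_{\kappa E}(k)=I_E(k+\ord\kappa)$, which gives homogeneity.

If a ball $B$ misses $C_0^\Lambda(X)$, then so does $\kappa B$ for every $\kappa\in\Lambda$. Hence $\tau(\kappa B)=0$, and $\tau^\Lambda$ is carried by $C_0^\Lambda(X)$. Finally,
\[
\eL^{di}I_{S(0,i)}(k)=\eL^{d(i+k)}\tau(S(0,i+k)).
\]
Averaging over $i$ modulo $e_0$ and using \eqref{eq-mean} gives $\Theta_d(\tau^\Lambda,0)=\Theta_d(\tau,0)$. This proves (2).

\subsection{Bounded functions}

Assume the hypotheses of (3), and fix $t$ and $q$. Let $c$ bound $\sz\varphi$ on a ball around $0$. When $\lambda B(u,r)$ lies in that ball, \eqref{eq-vol} and \eqref{eq-sup} give
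\[
\sz{\mu(\lambda B(u,r))}\ll c\,q^{-d(m+r)} .
\]
So (2) applies, and $\sz{\tau(B(u,r))}\ll c\,q^{-dr}$. By \eqref{eq-sup}, the same bound holds for $\tau^\Lambda$.

By \eqref{eq-derivative}, the components $\tau^\Lambda_j$ vanish for $j<d$, and $\tau^\Lambda_d$ has a representative of size $\ll c$. The components with $j>d$ vanish because $\dim C_0^\Lambda(X)\le d$. This proves (3), with $CM_0^\Lambda(\varphi)=\tau_d^\Lambda$. For small $\Lambda$, formula \eqref{eq-derivative} is the double limit given in the introduction.

\subsection{Comparison with Forey's multiplicities}

Let $(X_\xi)$ be a decomposition of $X$ as in (F3). Take $\Lambda\in\Dd$ small enough for (1), and for \eqref{eq-stable} to hold for the family $(X_\xi)$.

Fix $t$ and $\xi$. The set $X_\xi$ is the graph of a locally $1$-Lipschitz map $\psi$ on an open set $U\subseteq K^d$, for some coordinate projection $\pi$. Let $W$ be given by Lemma \ref{lem-prep} for $U$ and $\psi$. Put
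\[
C=C_0^\Lambda(X_\xi),\qquad D=C_0^{K^\times}(W).
\]
The set $D\subseteq K^d$ is closed and has dimension $<d$.

\begin{lemma}\label{lem-sheet}
Let $u\notin C\cap\pi^{-1}(D)$. For all large $r$, and then all small $\lambda\in\Lambda$,
\[
\mu_d(\lambda^{-1}X_\xi\cap B(u,r))=\eL^{-dr}\one_C(u).
\]
\end{lemma}

\begin{proof}
If $u\notin C$, the intersection is empty. Suppose that $u\in C$, so that $\pi(u)\notin D$. For large $r$ and small $\lambda$, the conclusions of Lemma \ref{lem-prep} hold on $\lambda B(\pi(u),r)$. By \eqref{eq-stable}, $\lambda B(u,r)$ meets $X_\xi$. Hence $\lambda B(\pi(u),r)\subseteq U$. The constants $c$ of Lemma \ref{lem-prep} are at most $1$, so $\psi$ is $1$-Lipschitz on this ball. Therefore $\lambda^{-1}X_\xi\cap B(u,r)$ is a $1$-Lipschitz graph over the whole of $B(\pi(u),r)$.
\end{proof}

\begin{lemma}\label{lem-vertical}
The set $C\cap\pi^{-1}(D)$ has dimension $<d$.
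\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem-flat}, there is a ball $B_0$ which is flat for $C$, with some projection $p$, and such that $C\cap B_0\subseteq\pi^{-1}(D)$.

As in the proof of Lemma \ref{lem-frontier}, outside a subset of $K^d$ of dimension $<d$, the set $X_\xi$ is the union of the graphs over $p$ of a family $(f_\eta)_{\eta\in R}$ of partial maps. Let $W'$ contain the exceptional set and satisfy Lemma \ref{lem-prep} for this family. Choose $u\in C\cap B_0$ with $p(u)\notin C_0^{K^\times}(W')$. Then choose $B=B(u,r)\subseteq B_0$ so small that the conclusions of Lemma \ref{lem-prep} hold on $\lambda p(B)$ for all small $\lambda$.

Let $s>r$. The closures of the sets
\[
\bigcup_{\lambda\in\Lambda,\ \ord\lambda\ge k}(\lambda^{-1}X_\xi\cap B)\setminus N_s(C)
\]
decrease with $k$, and their intersection is empty by the definition of $C$. By Lemma \ref{lem-compact} and \eqref{eq-stable}, we can choose $\lambda\in\Lambda$ so small that $\lambda^{-1}X_\xi\cap B\subseteq N_s(C)$ and that $\lambda^{-1}X_\xi$ contains a point $u'\in B(u,r+1)$. This point lies on the graph of some $f(v)=\lambda^{-1}f_\eta(\lambda v)$, and $f$ is defined on all of $p(B)$.

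Let $c$ be the largest of the constants of Lemma \ref{lem-prep} for the components of $f$. Suppose that $c>1$. Move $p(u')$ along the corresponding axis by a distance $|\varpi|^r/c$, which is at most $|\varpi|^{r+1}$. This gives a point of $\lambda^{-1}X_\xi$ that lies in $B\setminus B(u,r+1)$ and projects into $p(B(u,r+1))$. Such a point is not in $N_{r+1}(C)$, since $C\cap B$ is a $1$-Lipschitz graph through $u$. This is a contradiction.

So $f$ is $1$-Lipschitz, and its graph over $p(B)$ lies in $B$. On the other hand, $\pi$ preserves $\mu_d$ on $\lambda^{-1}X_\xi$. We obtain
\[
\eL^{-dr}\le\mu_d(\lambda^{-1}X_\xi\cap B)\le\mu_d(N_s(D)\cap\pi(B)).
\]
These inequalities hold on the definable set of all such $(s,\lambda,\eta)$, and every $s>r$ occurs. Hence the size of the last term is bounded below independently of $s$. But this term tends to $0$ by monotone convergence, as $D$ is closed and $\mu_d$-null.
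\end{proof}

By (F1), the union over $\xi$ of the sets in Lemma \ref{lem-vertical} has dimension $<d$. Let $u$ lie outside this union. By (F2), the thresholds for $r$ and $\lambda$ in Lemma \ref{lem-sheet} can be chosen independently of $\xi$. Integrating over $\xi$, we get
\[
\eL^{d(r+m)}\mu_d(X\cap\lambda B(u,r))=[\{\xi\mid u\in C_0^\Lambda(X_\xi)\}]
\]
on the definable set of $(t,u,r,\lambda)$ beyond these thresholds. Take the limit in $\lambda$, then in $r$, and use \eqref{eq-derivative}. This proves (4), and completes the proof of Theorem \ref{thm-main}.\qed

\section{Application to the $p$-adic case}\label{sec-padic}

Let $K$ be a finite extension of $\Qq_p$, with residue field of cardinality $q_K$ and $|\varpi|=q_K^{-1}$. Let $\mathcal T$ be its theory in the semi-algebraic or the subanalytic language, with constants for the elements of $K$. As in \cite{CCL}, let $\Cm_K(X)$ be the $\Qq$-algebra of functions on $X$ generated by the $|f|$ and the $\ord f$, for definable $f:X\to K^\times$.

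Counting points and setting $\eL=q_K$ maps $\Cm_+(X)$ to $\Cm_K(X)$. This map is compatible with integration \cite[Proposition 9.2]{CL15}, and with limits by their definition. The next result is the statement for functions in \cite[Theorem 3.6.1]{CCL}, with correct multiplicities.

\begin{corollary}
Let $X\subseteq K^n$ be definable of dimension $d\ge1$. Let $\varphi\in\Cm_K(X)$, of arbitrary sign, be bounded near $x\in K^n$. For $\Lambda\in\Dd$ small enough, there is a bounded function $CM_x^\Lambda(\varphi)\in\Cm_K(C_x^\Lambda(X))$ such that, for every ball $B$,
\[
\lim_{\lambda\to0,\ \lambda\in\Lambda}|\lambda|^{-d}\int_{X\cap(x+\lambda B)}\varphi\,d\mu_d=\int_{B\cap C_x^\Lambda(X)}CM_x^\Lambda(\varphi)\,d\mu_d .
\]
It is unique up to a $\mu_d$-null set, and $\Theta_d(\varphi,x)=\Theta_d(CM_x^\Lambda(\varphi),0)$.
\end{corollary}

\begin{proof}
Uniqueness is clear, since the integrals over all balls are prescribed. Replacing $X$ by its intersection with a ball, we may assume that $\varphi$ is bounded. The statement is linear in $\varphi$. By Theorem \ref{thm-main}, it suffices to write $\varphi$ as a $\Qq$-linear combination of specializations of elements of $\Cm_+(X)$ with bounded sizes.

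Write $\varphi=\beta\circ\alpha$, where $\alpha:X\to\Zz^N$ is definable and $\beta$ is a polynomial in the coordinates $\gamma_i$ and in the $q_K^{\pm\gamma_i}$. The Presburger set $\alpha(X)$ is a finite disjoint union of images of sets $\Nn^k$ under injective affine maps with integer coefficients \cite{ES}. On one such piece, in the coordinates $y\in\Nn^k$,
\[
\beta=\sum_{b\in\Zz^k}Q_b(y)\,q_K^{b\cdot y},\qquad Q_b\in\Qq[y],
\]
with finitely many nonzero terms.

The terms lie in distinct joint generalized eigenspaces of the shift operators. So each term is obtained from $\beta$ by applying a polynomial in the shifts, and is therefore bounded on $\Nn^k$. Hence, if $Q_b\neq0$, all $b_i$ are $\le0$, and $Q_b$ does not involve $y_i$ when $b_i=0$. For each monomial $y^a$ of $Q_b$, the function $y^a\eL^{b\cdot y}$ thus lies in $\Pp_+$ and has bounded size for every $q>1$. Pulling these functions back by $\alpha$ gives the required decomposition.
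\end{proof}

\end{document}
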